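\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[The Bergman projection and mean values]
{The Bergman projection in $L^p$ for $C^2$ domains, by the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanzani and Stein proved that on a bounded, strongly pseudoconvex domain of class $C^2$ the Bergman projection $B$, and the operator $|B|$ with kernel the modulus of the Bergman kernel, are bounded on $L^p$ for $1<p<\infty$. We give a short proof of both facts. It uses the mean value property on a ball, H\"ormander's $L^2$ estimate for $\dbar$, and Schur's test.
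\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\mathbb C^n$ be a bounded domain, and let $B$ be the orthogonal projection of $L^2(D)$ onto the subspace $\vartheta L^2(D)$ of holomorphic functions. For strongly pseudoconvex $D$, the $L^p$ theory of $B$ has been developed in three settings:
\begin{enumerate}
\item[(a)] For $C^\infty$ boundaries, by Phong and Stein \cite{PS}, from Fefferman's description of the Bergman kernel \cite{F}.
\item[(b)] For $C^4$ boundaries, by the method of Ligocka \cite{L} (see also \cite{R}), who followed Kerzman and Stein \cite{KS} in comparing $B$ with a projection of Cauchy--Fantappi\`e type.
\item[(c)] For $C^2$ boundaries, by Lanzani and Stein \cite{LS}, who replaced that projection by a family of projections depending on a small parameter.
\end{enumerate}
The later weighted and H\"older estimates in \cite{WW}, \cite{SW} and \cite{Sh} also rest on the method in (b), and assume more than two derivatives. Our purpose is to give a simpler proof of the result in (c).

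\begin{maintheorem}[Lanzani--Stein]
If $D\subset\mathbb C^n$ is bounded and strongly pseudoconvex, with boundary of class $C^2$, then $B$ is bounded on $L^p(D)$ for every $1<p<\infty$. So is the operator $|B|$ whose kernel is the modulus of the Bergman kernel.
\end{maintheorem}

The proof in \cite{LS} constructs a formula that reproduces holomorphic functions exactly on $D$, and then shows that its kernel is nearly Hermitian. We need neither step. Around each point $z$ near the boundary we inscribe in $D$ an explicit biholomorphic image $\Omega$ of a ball. The mean value property expresses $Bf(z)$ as the integral over $\Omega$ of $Bf$ against the conjugate of a holomorphic function. If this integral were over all of $D$, orthogonality would let us replace $Bf$ by $f$. The error made by adding $D\setminus\Omega$ is small, and the outcome is the pointwise inequality
\[
|Bf|\ \le\ C\,\varGamma(|f|)+C\epsilon^\eta\,\varGamma(|Bf|)+C_\epsilon\|f\|_{L^2},
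\]
where $\varGamma$ is an explicit positive operator, bounded on $L^p$ (Lemma \ref{L:key}). Iterating it bounds $B$ and $|B|$ at the same time.

The coefficients of the Levi polynomial are frozen at $z$ and are never differentiated, so the low regularity of the boundary costs nothing. The Cauchy--Fantappi\`e forms, the smoothing of the defining function and of its Hessian, the $\dbar$-Neumann problem on an auxiliary domain, and the symmetry estimates of \cite{LS} all drop out. The one substantial result we quote is H\"ormander's estimate \eqref{E:Hormander}.

The ingredients have well-known sources. H\"ormander \cite[\S3.5]{H} combined his estimate with a comparison to ellipsoids to find the behavior of the Bergman kernel on the diagonal. Fefferman \cite{F} inscribed an image of the ball in a smooth domain and treated the remaining region as an error; this is the closest antecedent of Section \ref{S:approx}. The use of Schur's test goes back to Forelli and Rudin \cite{FR}. On the ball, the smallness of such kernels outside a large invariant ball is familiar (see \cite{IMW}), as is the absorption of a small error in a reproducing formula \cite{CR}. From \cite{LS} we keep the form of the comparison operator, the splitting of the error into a part of small norm and a part mapping $L^2$ to $L^\infty$, and the choice of phase that leads from $B$ to $|B|$. What appears to be new is that a mean value formula on the inscribed set suffices for the $L^p$ theory.

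\section{The Levi polynomial and a model domain}\label{S:Levi}

\subsection{Preliminaries}
As in \cite{LS}, $D=\{\rho<0\}$, where $\rho\in C^2(\mathbb C^n)$ is strictly plurisubharmonic near $\overline D$ and $\nabla\rho\ne0$ on $bD$. On $D$ we put $\delta=-\rho$, which is comparable to the distance from $bD$. We write $\langle a,b\rangle=\sum a_jb_j$, while $(\cdot,\cdot)$ is the inner product of $L^2(D)$ and $dV$ is Lebesgue measure. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $\rho$ and on exponents such as $p$. They never depend on the points $z,w$, on the functions being estimated, or on the parameter $\epsilon$ introduced below.

H\"ormander's theorem \cite[Theorem 2.2.3]{H} states that on a bounded pseudoconvex domain, every $\dbar$-closed $(0,1)$-form $\alpha$ with $L^2$ coefficients equals $\dbar v$ for some $v$ with $\|v\|_{L^2}\le C\|\alpha\|_{L^2}$, where $C$ depends only on the domain. Take $\alpha=\dbar k$. Then $k-v$ is holomorphic, and $Bk$ is the holomorphic function nearest to $k$, so
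\begin{equation}\label{E:Hormander}
\|k-Bk\|_{L^2}\lesssim\|\dbar k\|_{L^2}\qquad\text{whenever } k,\ \dbar k\in L^2(D).
\end{equation}

For $z,w\in D$ we set
\[
d(z,w)=\delta(z)+\delta(w)+|\langle\partial\rho(z),w-z\rangle|+|w-z|^2 .
\]
Since $\partial\rho(z)-\partial\rho(w)=O(|w-z|)$, we have $d(z,w)\approx d(w,z)$.

\subsection{Coordinates}\label{Ss:coord}
Choose $\delta_0>0$ so that $|\partial\rho|\gtrsim1$ where $\delta<\delta_0$, and fix $z\in D$ with $\delta(z)<\delta_0$. The objects defined in the rest of this section depend on $z$, but all the estimates are uniform in $z$.

Let $e_1,\dots,e_{n-1}$ be a basis of the hyperplane $\{h:\langle\partial\rho(z),h\rangle=0\}$ that is orthonormal for the Levi form of $\rho$ at $z$, and let $e_n=\overline{\partial\rho(z)}/|\partial\rho(z)|^2$. Define coordinates $x=(x',x_n)$ by $w=z+\sum x_je_j$. Then $|x|\approx|w-z|$ and $x_n=\langle\partial\rho(z),w-z\rangle$. By Taylor's formula,
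\[
\rho(w)=-\delta(z)+2\Re\big(x_n+Q(x')\big)+|x'|^2+O(|x_n||x|)+o(|x|^2)
\]
as $w\to z$. Here $Q$, the restriction of the Levi polynomial to the hyperplane, is a holomorphic quadratic form with bounded coefficients. The last term is uniform in $z$ because the second derivatives of $\rho$ are uniformly continuous near $\overline D$. Now put
\[
\xi'=x',\qquad \xi_n=x_n+Q(x'),\qquad N(w)=|\xi_n|+|\xi'|^2 .
\]
The map $w\mapsto\xi$ is an automorphism of $\mathbb C^n$ whose Jacobian is a constant $\gamma$ with $|\gamma|\approx1$. Also $N\approx|x_n|+|x'|^2$ on $\mathbb C^n$. Hence $N\to0$ exactly when $w\to z$, and
\begin{equation}\label{E:dN}
d(z,w)\approx\delta(z)+\delta(w)+N(w),\qquad w\in D.
\end{equation}
Both error terms in Taylor's formula are $o(N)$, so
\begin{equation}\label{E:model}
-\rho=\lambda+E,\qquad \lambda(w)=\delta(z)-2\Re\xi_n-|\xi'|^2,\qquad E=o(N)
\end{equation}
as $N\to 0$. Our model for $D$ near $z$ is the Siegel domain $\{\lambda>0\}$.

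\subsection{A size estimate}
Consider the holomorphic polynomial
\[
g(w)=\delta(z)-\xi_n .
\]
Directly from the definitions,
\begin{equation}\label{E:Reg}
\delta(z)+\lambda+|\xi'|^2=2\Re g,\qquad N\le|g|+\delta(z)+|\xi'|^2 .
\end{equation}

\begin{proposition}\label{P:size}
For $w\in D$ we have $|g(w)|\lesssim d(z,w)$. There is a constant $\mu>0$ such that $|g(w)|\approx d(z,w)$ if in addition $|w-z|\le\mu$.
\end{proposition}

\begin{proof}
The first claim follows from $|g|\le\delta(z)+N$ and \eqref{E:dN}. Choose $\mu$ so that $|E|\le N/2$ when $|w-z|\le\mu$. For such $w\in D$, the identity in \eqref{E:Reg} gives
\[
\delta(z)+\delta(w)+|\xi'|^2=2\Re g+E\le2|g|+N/2 .
\]
The inequality in \eqref{E:Reg} then gives $N\le 3|g|+N/2$. Thus $N\le6|g|$ and $\delta(z)+\delta(w)\le5|g|$, and \eqref{E:dN} completes the proof.
\end{proof}

\section{An approximate reproducing formula}\label{S:approx}

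\subsection{The mean value part}
For $0<\epsilon<1/2$ and $z$ as above, let
\[
\Omega=\{w\in\mathbb C^n:\ \delta(z)\lambda(w)>\epsilon|g(w)|^2\}.
\]

\begin{proposition}\label{P:mean}
For each $\epsilon$ there is $\delta_\epsilon\in(0,\delta_0)$ such that the following hold whenever $\delta(z)<\delta_\epsilon$.
\begin{itemize}
\item[(a)] $\Omega\subset D\cap\{|w-z|<\mu/2\}$.
\item[(b)] $\delta(z)\delta(w)\lesssim\epsilon\,d(z,w)^2$ for $w\in D\setminus\Omega$.
\item[(c)] There is a number $c$, with $0<c\lesssim1$, such that
\[
u(z)=c\int_\Omega u\ \overline g^{\,-n-1}\,dV\qquad\text{for all } u\in\vartheta L^2(D).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Write $t=\delta(z)$. Since $E=o(N)$, we can choose $\delta_\epsilon$ so that for $t<\delta_\epsilon$,
\begin{equation}\label{E:choice}
N(w)\le6t/\epsilon\quad\Longrightarrow\quad|w-z|<\mu/2\ \text{ and }\ |E(w)|\le\epsilon t/4 .
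\end{equation}

(a) On $\Omega$ we have $\lambda>0$, so \eqref{E:Reg} gives $t\le2|g|$, $\lambda\le2|g|$ and $N\le3|g|$. From $\epsilon|g|^2<t\lambda\le2t|g|$ we get $N\le6t/\epsilon$, and \eqref{E:choice} applies. Moreover $\lambda>\epsilon|g|^2/t\ge\epsilon t/4$. Therefore $-\rho=\lambda+E>0$.

(b) Let $w\in D\setminus\Omega$. If $N>6t/\epsilon$, then $t\lesssim\epsilon d$ by \eqref{E:dN}, while $\delta(w)\le d$. Otherwise \eqref{E:choice} and Proposition \ref{P:size} give
\[
t\,\delta(w)=t\lambda+tE\le\epsilon|g|^2+\epsilon t^2/4\lesssim\epsilon d^2 .
\]

(c) The Cayley transform
\[
\zeta=\Psi(w)=\frac{(\sqrt t\,\xi',\ \xi_n)}{t-\xi_n}
\]
maps $\{g\ne0\}$ biholomorphically onto $\{\zeta_n\ne-1\}$; its inverse is given by $\xi=(\sqrt t\,\zeta',\,t\zeta_n)/(1+\zeta_n)$. We have $\Psi(z)=0$ and $1-|\Psi|^2=t\lambda/|g|^2$, so $\Psi$ maps $\Omega$ onto the ball $\mathcal B=\{|\zeta|^2<1-\epsilon\}$. The matrix $\partial\zeta/\partial\xi$ is triangular, and the Jacobian of $\Psi$ is
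\[
J=\gamma\,t^{(n+1)/2}g^{-n-1},
\]
which is bounded on $\Omega$. Apply the mean value property on $\mathcal B$ to the integrable holomorphic function $(u/J)\circ\Psi^{-1}$, and change variables:
\[
\frac{u(z)}{J(z)}=\frac1{V(\mathcal B)}\int_\Omega\frac uJ\,|J|^2\,dV=\frac1{V(\mathcal B)}\int_\Omega u\,\overline J\,dV .
\]
Since $g(z)=t$, we have $J(z)\overline J=|\gamma|^2\,\overline g^{\,-n-1}$. This is (c), with $c=|\gamma|^2/V(\mathcal B)$.
\end{proof}

\subsection{The cutoff}
Fix $\chi\in C_0^\infty(\{|h|<\mu\})$ with $\chi=1$ for $|h|\le\mu/2$, and define a smooth function on $D$ by
\[
k_z(w)=\chi(w-z)\,g(w)^{-n-1},
\]
understood to be $0$ when $|w-z|\ge\mu$.

\begin{proposition}\label{P:cutoff}
If $\delta(z)<\delta_0$, then
\[
|k_z(w)|\lesssim d(z,w)^{-n-1}\qquad\text{and}\qquad\|k_z-Bk_z\|_{L^2}\lesssim1 .
\]
\end{proposition}

\begin{proof}
The first bound follows from Proposition \ref{P:size}, and it shows that $k_z\in L^2(D)$. The form $\dbar k_z=g^{-n-1}\dbar\chi$ vanishes unless $\mu/2\le|w-z|\le\mu$, and there $|g|\approx d\gtrsim1$. So $|\dbar k_z|\lesssim1$, and \eqref{E:Hormander} gives the second bound.
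\end{proof}

\section{An $L^p$ estimate}

For $0<\eta<1/2$ we define a positive operator by
\[
\varGamma(f)(z)=\int_DG(z,w)f(w)\,dV(w),\qquad
G(z,w)=\frac{d(z,w)^{-n-1+2\eta}}{\delta(z)^\eta\,\delta(w)^\eta}.
\]

\begin{proposition}\label{P:Gamma}
If $1<p<\infty$, $1/p+1/q=1$ and $\eta<\min(1/p,1/q)$, then $\varGamma$ is bounded on $L^p(D)$.
\end{proposition}

This will follow by Schur's test from an estimate of Forelli--Rudin type.

\begin{lemma}\label{L:FR}
If $\eta<\alpha<1-\eta$, then
\[
\int_DG(z,w)\,\delta(w)^{-\alpha}\,dV(w)\lesssim\delta(z)^{-\alpha},\qquad z\in D.
\]
\end{lemma}

\begin{proof}
Let $a=\alpha+\eta<1$. We claim that for all $r>0$,
\begin{equation}\label{E:volume}
\int_{\{w\in D:\ d(z,w)\le r\}}\delta(w)^{-a}\,dV(w)\lesssim r^{n+1-a}.
\end{equation}
Since $\delta^{-a}$ is integrable on $D$, only small $r$ need be considered. The region is empty unless $\delta(z)\le r$, so we may use the coordinates $x$ of \S\ref{Ss:coord}. In these the region lies in a box $|x'|^2\le Cr$, $|x_n|\le Cr$. The derivative of $\rho$ with respect to $\Re x_n$ equals $2$ at $x=0$, so it is at least $1$ on the box when $r$ is small. We may therefore take $s=\delta(w)$ as a variable in place of $\Re x_n$. Integration in $s$ contributes at most $\int_0^rs^{-a}ds\approx r^{1-a}$, and $(x',\Im x_n)$ ranges over a set of measure $O(r^n)$. This proves \eqref{E:volume}.

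Now split $D$ into the sets where $2^j\delta(z)\le d(z,w)<2^{j+1}\delta(z)$, for $j\ge0$. By \eqref{E:volume}, the integral in the lemma is at most a multiple of
\[
\delta(z)^{-\eta}\sum_{j\ge0}\big(2^j\delta(z)\big)^{2\eta-a}=\delta(z)^{-\alpha}\sum_{j\ge0}2^{j(\eta-\alpha)}\lesssim\delta(z)^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Gamma}]
H\"older's inequality and the lemma with $\alpha=1/p$ give
\[
|\varGamma(f)(z)|^p\lesssim\delta(z)^{-1/q}\int_DG(z,w)\,|f(w)|^p\,\delta(w)^{1/q}\,dV(w).
\]
Integrate in $z$, and use $G(z,w)\approx G(w,z)$ and the lemma with $\alpha=1/q$.
\end{proof}

\section{The main theorems}

Let $B(w,z)$ be the Bergman kernel. Thus $B(\cdot,z)\in L^2(D)$, $|B(w,z)|=|B(z,w)|$, and for $f\in L^2(D)$,
\[
Bf(z)=\int_DB(w,z)f(w)\,dV(w),\qquad |B|(f)(z)=\int_D|B(w,z)|f(w)\,dV(w).
\]
The two assertions of the theorem in the Introduction are the following.

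\begin{theorem}\label{T:B}
The operator $B$ extends boundedly to $L^p(D)$, $1<p<\infty$.
\end{theorem}

\begin{theorem}\label{T:absB}
The operator $|B|$ extends boundedly to $L^p(D)$, $1<p<\infty$.
\end{theorem}

Both come from one inequality.

\begin{lemma}\label{L:key}
Let $0<\eta,\epsilon<1/2$. For every $f\in L^2(D)$ and every $z\in D$, the function $u=Bf$ satisfies
\begin{equation}\label{E:key}
|u(z)|\le C\,\varGamma(|f|)(z)+C\epsilon^\eta\,\varGamma(|u|)(z)+C_\epsilon\|f\|_{L^2},
\end{equation}
where the constants do not depend on $f$ or $z$, and $C$ does not depend on $\epsilon$.
\end{lemma}

\begin{proof}
If $\delta(z)\ge\delta_\epsilon$, the mean value property on a Euclidean ball gives $|u(z)|\le C_\epsilon\|u\|_{L^2}\le C_\epsilon\|f\|_{L^2}$.

Let $\delta(z)<\delta_\epsilon$. By Proposition \ref{P:mean}(a), $k_z=g^{-n-1}$ on $\Omega$. Also $(u,k_z)=(f,Bk_z)$. So Proposition \ref{P:mean}(c) reads
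\begin{equation}\label{E:three}
\frac{u(z)}{c}=(f,k_z)-\int_{D\setminus\Omega}u\,\overline{k_z}\,dV+(f,Bk_z-k_z).
\end{equation}
By Proposition \ref{P:cutoff}, the last term is $O(\|f\|_{L^2})$, and
\[
|k_z(w)|\lesssim d(z,w)^{-n-1}=G(z,w)\left(\frac{\delta(z)\delta(w)}{d(z,w)^2}\right)^{\eta}.
\]
The last factor is at most $1$ on $D$, and is $O(\epsilon^\eta)$ on $D\setminus\Omega$ by Proposition \ref{P:mean}(b). Since $c\lesssim1$, we obtain \eqref{E:key}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:B} and \ref{T:absB}]
As $|Bf|\le|B|(|f|)$, it is enough to bound $|B|$. Its kernel is nonnegative and symmetric, so by Tonelli's theorem and duality we may assume $p\ge2$.

Take $\eta=1/(2p)$. By Proposition \ref{P:Gamma} we can fix $\epsilon$ so that the positive operator $S=C\epsilon^\eta\varGamma$ has norm at most $1/2$ on both $L^2$ and $L^p$. Given $f\in L^p(D)\subset L^2(D)$, put
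\[
F=C\,\varGamma(|f|)+C_\epsilon\|f\|_{L^2},\qquad H=\sum_{j\ge0}S^jF .
\]
Then $H$ is defined at every point of $D$, with values in $[0,\infty]$, and
\[
\|H\|_{L^p}\le2\|F\|_{L^p}\le C_p\|f\|_{L^p}.
\]

Lemma \ref{L:key} says that $u=Bf$ satisfies $|u|\le F+S|u|$ everywhere. By iteration, $|u|\le H+S^{m+1}|u|$ for all $m$. For fixed $z$ the function $G(z,\cdot)$ is bounded by a multiple of $\delta^{-\eta}$, so it belongs to $L^2(D)$. Hence
\[
\big(S^{m+1}|u|\big)(z)\le C_z\big\|S^m|u|\big\|_{L^2}\le C_z2^{-m}\|u\|_{L^2}\longrightarrow0 .
\]
We conclude that $|Bf(z)|\le H(z)$ for every $z\in D$.

Finally, $H$ depends only on $|f|$. For fixed $z$ we may therefore replace $f$ by the function $\widetilde f$ with $|\widetilde f|=|f|$ and $B(w,z)\widetilde f(w)\ge0$ for all $w$. This gives $|B|(|f|)(z)=B\widetilde f(z)\le H(z)$, and both theorems follow.
\end{proof}

\section{Concluding remarks}

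\subsection{Continuous weights}
Let $\sigma$ be continuous and positive on $\overline D$, and let $B^\sigma$ be the orthogonal projection onto the holomorphic functions in $L^2(D,\sigma\,dV)$. It is noted in \cite[\S7.2]{LS} that both theorems hold for $B^\sigma$. Here this takes only a few lines. If $u=B^\sigma f$, then $\|u\|_{L^2}\lesssim\|f\|_{L^2}$, and $\sigma(u-f)$ is orthogonal to $Bk_z$. So \eqref{E:three} is replaced by
\[
\frac{\sigma(z)u(z)}{c}=(\sigma f,k_z)-\int_{D\setminus\Omega}\sigma u\,\overline{k_z}\,dV+\int_\Omega(\sigma(z)-\sigma)\,u\,\overline{k_z}\,dV+O(\|f\|_{L^2}).
\]
On $\Omega$ we have $N\le6\delta(z)/\epsilon$, so after decreasing $\delta_\epsilon$ we have $|\sigma(z)-\sigma|\le\epsilon^\eta$ there. Thus \eqref{E:key} holds, with constants depending also on $\sigma$. The rest of the proof is unchanged, with the duality taken relative to $\sigma\,dV$.

\subsection{What the longer construction gives}
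The projections built in \cite{LS} have kernels that continue holomorphically across $bD$. They are used there to show, as a separate application, that the functions holomorphic near $\overline D$ are dense in the holomorphic subspace of $L^p(D)$. Our argument constructs no such projections, and we have not reproved that application.

\end{document}
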